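# On Higher-Order Fixpoint Alternation vs Reachability Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how type order and fixpoint alternation determine the expressive power of the higher-order modal fixpoint logic HFL. For every $n\ge1$, we show that a property of finite transition systems is definable at order $n$ if and only if it is bisimulation-invariant and decidable in time $\exp_n(O(N))$, where $N$ is the number of states. Such characterizations were previously known for a polyadic extension of the logic. Our formulas need only least fixpoints and the operator "always", so alternation collapses on finite systems at every order $n\ge1$. On arbitrary systems, we show that the alternation hierarchy is strict at every order. This was known for orders 0 and 1.

## 1 Introduction

The subject of this paper is the expressive power of HFL, the extension of the modal $\mu$-calculus with simply-typed functions [21]. The logic underlies an approach to the verification of higher-order programs [15]. A formula can be read as a game played by such a program. Least fixpoints alone give reachability games, and alternating least and greatest fixpoints give parity-like winning conditions.

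Asada, Katsura and Kobayashi [2] showed, for least-fixpoint formulas with integers, that the alternation of *players* is worth exactly one type order. They also noted that, for finite data, the two problems related by their translations have the same complexity. This suggests two general questions. Is complexity the only obstacle to lowering the order of a formula? And what is the alternation of *fixpoints* worth?

We answer the first question positively for finite systems. For $n\ge1$, order-$n$ HFL defines *every* bisimulation-invariant property that can be decided within the time needed to evaluate order-$n$ formulas. In particular, HFL is the bisimulation-invariant fragment of higher-order logic on finite systems, and order 1 already contains all bisimulation-invariant polynomial-time properties. Earlier capturing theorems [19, 17, 7] use polyadic logics, which compare states by moving several pebbles. HFL has one pebble, which moves only forward. We show that it can nevertheless enumerate the bisimulation classes of a finite system, even at order 1.

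The answer to the second question depends on the class of systems. On finite systems, every formula of order $n\ge1$ is equivalent to a reachability game of the same order that may use the operator "always". On arbitrary systems, each additional alternation increases the expressive power at each order. The latter result was known for order 0 [4] and order 1 [6], and the collapse question was recently raised again in [20, Question 4.1].

Section 2 recalls HFL and states the main theorems. Section 3 constructs a universal formula for each order and alternation level, and derives strictness. Section 4 translates time-bounded machines into formulas. Section 5 gives applications, Section 6 reviews related work, and Section 7 concludes.

## 2 HFL and Its Fragments

### 2.1 Syntax

Fix a finite nonempty set $A$ of actions. Types and fixpoint-free formulas are given by:
$$
\begin{aligned}
\tau&::=\star\mid\tau\to\tau,\\
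\varphi&::=x\mid\mathtt{true}\mid\mathtt{false}\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\langle a\rangle\varphi\mid[a]\varphi\mid\lambda x.\varphi\mid\varphi\,\varphi .
\end{aligned}
$$
Formulas are simply typed, and the connectives and modalities act on the type $\star$. We put $\mathrm{ord}(\star)=0$ and $\mathrm{ord}(\sigma\to\tau)=\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\tau))$. A tilde, as in $\tilde x$, denotes a sequence.

We present fixpoints by equations, as in [14]. An *equation system* $\mathcal E$ consists of finitely many typed *names* and a main formula $\varphi_0:\star$. Each name $F$ has a defining formula $D(F)$ of the same type and a *priority* $\Omega(F)\in\mathbb N$. The only free variables of these formulas are names.

We write $F\,\tilde x=_p\varphi$ if $D(F)=\lambda\tilde x.\varphi$ and $\Omega(F)=p$. We also write $=_\mu$ for $=_1$ and $=_\nu$ for $=_0$. The *order* of $\mathcal E$ is the largest order of the type of a name.

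### 2.2 Semantics of Equation Systems

A labeled transition system (LTS) $\mathcal L$ has a set $Q$ of states and an edge relation for each action. The type $\star$ denotes $(2^Q,\subseteq)$. A function type denotes the complete lattice of monotone functions, with pointwise joins and meets. The defining formulas induce a monotone operator $\Phi$ on valuations of names.

Let $\eta$ be a valuation of the names of priority greater than $p$. We extend it to a valuation $\mathrm{sol}_p(\eta)$ of all names by
$$
\mathrm{sol}_{-1}(\eta)=\eta,\qquad \mathrm{sol}_p(\eta)=\mathrm{sol}_{p-1}(\eta,\xi).
$$
Here $\xi$ is the least (for odd $p$) or greatest (for even $p$) fixpoint of the map that sends $\xi$ to the priority-$p$ part of $\Phi(\mathrm{sol}_{p-1}(\eta,\xi))$. The *solution* is $\mathrm{sol}_p(\emptyset)$ for the largest priority $p$. We write $\mathcal L,r\models\mathcal E$ if $r$ satisfies $\varphi_0$ under the solution.

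We use the following standard facts.

**Fact 2.1.**

1. Definable properties are bisimulation-invariant [21].
2. Dualizing all constants, connectives and modalities, and adding 1 to all priorities, complements the defined property.
3. (Bekić's principle.) Names of equal priority can be solved one after another. A set of names whose definitions mention only each other can be solved first. In particular, if mutually recursive names always have equal priorities, only the parities of the priorities matter.
4. Two states of a finite LTS that satisfy the same basic modal formulas are bisimilar [11].

**Example 2.2.** Let $R(u)$ be the set of states reachable from $u$, including $u$. The order-1 equations
$$
\mathit{EF}\,x=_\mu x\lor\bigvee_a\langle a\rangle(\mathit{EF}\,x),\qquad
\mathit{AG}\,x=_\nu x\land\bigwedge_a[a](\mathit{AG}\,x)
$$
define $\{u\mid R(u)\cap x\ne\emptyset\}$ and $\{u\mid R(u)\subseteq x\}$ respectively.

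A *reachability system* is a system in which every equation, except the one above for $\mathit{AG}$, has priority 1.

### 2.3 Main Theorems

Let $\exp_0(x)=x$ and $\exp_{n+1}(x)=2^{\exp_n(x)}$.

**Theorem 2.3.** *Let $n\ge1$, and let $P$ be a property of finite pointed LTSs. The following are equivalent.*

1. *$P$ is definable by a system of order at most $n$.*
2. *$P$ is definable by a reachability system of order at most $n$.*
3. *$P$ is bisimulation-invariant and decidable in deterministic time $\exp_n(O(N))$, where $N$ is the number of states.*

For a finite nonempty interval $I\subseteq\mathbb N$, let $H(n,I)$ be the class of properties of arbitrary pointed LTSs definable at order at most $n$ with priorities in $I$.

**Theorem 2.4.** *Suppose $|A|\ge2$. For every $n\ge0$ and every $I$:*

1. *$H(n,I)$ and $H(n,I+1)$ are incomparable, even on finitely branching LTSs. Hence $H(n,[0,k])\subsetneq H(n,[0,k+1])$ for every $k$.*
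2. *$H(n,I)\subseteq H(n+1,[0,1])\cap H(n+1,[1,2])$.*

## 3 From Order-$n$ Systems to a Single Order-$n$ System

Fix $n$ and $I$. We construct a system $\mathcal U$ of order $n$ with priorities in $I$ that interprets every such system. The interpreted system is stored in the LTS. Its types may have any number of arguments, whereas the types of $\mathcal U$ are fixed. We therefore bundle all arguments of the same order into one, and let the current state select from the bundle.

Let $\tau_k=\tau_0\to\cdots\to\tau_{k-1}\to\star$, so that $\mathrm{ord}(\tau_k)=k$. Below, $\rho$ and $g$ are sequences of $n$ values of types $\tau_0,\dots,\tau_{n-1}$. Modalities, $\lor$ and $\mathtt{false}$ are extended pointwise to functions and sequences. The system $\mathcal U$ has a name $X_p$ for each $p\in I$, and two names of priority $p_0=\min I$:
$$
\begin{aligned}
X_p\,g&=_p \mathit{Ev}\,(\langle\mathsf{here}\rangle g),\\
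\mathit{Ev}\,\rho&=_{p_0}\langle\mathsf{or}\rangle(\mathit{Ev}\,\rho)\lor\langle\mathsf{conj}\rangle[\mathsf{and}](\mathit{Ev}\,\rho)\lor\langle\mathsf{app}\rangle(\mathit{Ap}\,\rho\,\mathrm{cl}(\rho)),\\
\mathit{Ap}\,\rho\,g&=_{p_0}\langle\mathsf{wrap}\rangle(\mathit{Ap}\,\rho\,(\langle\mathsf{inc}\rangle g))\lor\bigvee_{p\in I}\langle\mathsf{name}_p\rangle(X_p\,g)\\
&\qquad\lor\bigvee_{k<n}\langle\mathsf{var}_k\rangle(\rho_k\,g_0\cdots g_{k-1}).
\end{aligned}
$$
Here
$$
\mathrm{cl}(\rho)_k=\lambda y_0\cdots y_{k-1}.\ \langle\mathsf{go}\rangle\bigl(\mathit{Ev}\,(\langle\mathsf{here}\rangle y\lor\langle\mathsf{up}\rangle\rho)\bigr),
$$
where $y$ is $y_0,\dots,y_{k-1}$ padded with $\mathtt{false}$. The main formula is $\mathit{Ev}\,\mathtt{false}$. For now, assume that $A$ contains the actions used above.

Let $\mathcal E$ have order at most $n$ and priorities in $I$. Put its formulas in $\beta$-normal $\eta$-long form. Every application is then of the form $h\,M_1\cdots M_m:\star$, where $h$ is a name or a variable. Each argument is an abstraction $\lambda\tilde x.\psi$ with *body* $\psi:\star$ and possibly empty $\tilde x$. All arguments and bound variables have order less than $n$.

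Number the argument occurrences $M^1,M^2,\dots$ so that the arguments of each application $\varphi$ are $M^{o(\varphi)+1},\dots,M^{o(\varphi)+m}$ for some $o(\varphi)$. At a subformula, the $i$-th variable of the $(d+1)$-th enclosing abstraction has *address* $(d,i)$. Empty abstractions are counted.

The set $C$ of *control points* consists of the occurrences of subformulas of type $\star$, the pairs $(\varphi,k)$ with $\varphi$ an application and $0\le k\le o(\varphi)$, and all addresses. For an LTS $\mathcal L$, let $T(\mathcal L)$ have states $Q\times C$ and the following edges. The $Q$-component is unchanged unless stated otherwise.

| Action | Edges |
|---|---|
| $\mathsf{or}$ | $\varphi_1\lor\varphi_2$ to each $\varphi_i$; $\langle a\rangle\varphi$ to $\varphi$, following an $a$-edge of $\mathcal L$ |
| $\mathsf{and}$ | $\varphi_1\land\varphi_2$ to each $\varphi_i$; $[a]\varphi$ to $\varphi$, following an $a$-edge of $\mathcal L$ |
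| $\mathsf{conj}$ | a loop at $\mathtt{true}$, at conjunctions and at boxes |
| $\mathsf{app}$ | an application $\varphi$ to $(\varphi,o(\varphi))$ |
| $\mathsf{wrap}$ | $(\varphi,k+1)$ to $(\varphi,k)$ |
| $\mathsf{name}_p$ | $(\varphi,0)$ to the body of $D(F)$, if the head of $\varphi$ is $F$ and $\Omega(F)=p$ |
| $\mathsf{var}_k$ | $(\varphi,0)$ to the address of the head, if it is a variable of order $k$ |
| $\mathsf{up}$ | $(d+1,i)$ to $(d,i)$ |
| $\mathsf{here}$ | a loop at $(0,i)$ |
| $\mathsf{inc}$ | $(0,i)$ to $(0,i+1)$ |
| $\mathsf{go}$ | $(0,i)$ to the body of $M^i$, if $M^i$ exists |

The next lemma says that the interpreter is correct.

**Lemma 3.1.** *$\mathcal L,s\models\mathcal E$ if and only if $T(\mathcal L),(s,\varphi_0)\models\mathcal U$.*

*Proof.* We use a logical relation indexed by control points. Let $v$ be a value over $\mathcal L$ whose type $\sigma_1\to\cdots\to\sigma_m\to\star$ has order at most $k$. Let $w$ be a value of type $\tau_k$ over $T(\mathcal L)$. Define $v\sim_c w$ to mean that
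$$
s\in v\,v_1\cdots v_m\iff(s,c)\in w\,y_0\cdots y_{k-1}
$$
for all $s$, whenever $v_i\sim_{(0,i)}y_{\mathrm{ord}(\sigma_i)}$ for all $i$. The relation is closed under arbitrary joins and meets, since these are pointwise.

Call valuations of the names of $\mathcal E$ and of the $X_p$ *related* if $F\sim_\psi X_{\Omega(F)}$ for each $F$, where $\psi$ is the body of $D(F)$. Fix related valuations, and any $\mathit{Ev}$ and $\mathit{Ap}$ that satisfy their equations for these $X_p$.

*Claim.* Suppose that $\eta(x)\sim_{(d,i)}\rho_{\mathrm{ord}(x)}$ for each variable $x$ with address $(d,i)$ at $\varphi$. Then $[\![\varphi]\!]\eta\sim_\varphi\mathit{Ev}\,\rho$.

We argue by induction on $\varphi$. For constants, connectives and modalities, it suffices to unfold $\mathit{Ev}$ once.

Let $\varphi=h\,M_1\cdots M_m$ and $o=o(\varphi)$. Consider $M_i=\lambda\tilde x.\psi$, of order $k$, and related arguments $\tilde v$ and $y$. The environments $\eta[\tilde x\mapsto\tilde v]$ and $\langle\mathsf{here}\rangle y\lor\langle\mathsf{up}\rangle\rho$ satisfy the hypothesis at $\psi$. Indeed, a new address $(0,l)$ has a $\mathsf{here}$-loop and no $\mathsf{up}$-edge. An old address $(d+1,l)$ has an $\mathsf{up}$-edge to $(d,l)$ and no $\mathsf{here}$-edge. The induction hypothesis and the $\mathsf{go}$-edge now give
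$$
[\![M_i]\!]\eta\sim_{(0,o+i)}\mathrm{cl}(\rho)_k .
$$
Hence $g=\langle\mathsf{inc}\rangle^o\mathrm{cl}(\rho)$ satisfies $[\![M_i]\!]\eta\sim_{(0,i)}g_{\mathrm{ord}(M_i)}$ for every $i$.

Unfolding the equations shows that $\mathit{Ev}\,\rho$ holds at $(s,\varphi)$ exactly when $\mathit{Ap}\,\rho\,g$ holds at $(s,(\varphi,0))$. That state has a single outgoing edge. The assumption on the name or variable $h$ completes the proof of the claim.

By Fact 2.1(3), we may solve $\mathit{Ev}$ and $\mathit{Ap}$ first, as functions of the $X_p$. By the claim, the resulting operator on the $X_p$ and the operator $\Phi$ of $\mathcal E$ send related valuations to related valuations. Induction on $p$, with an inner transfinite induction on fixpoint approximants, shows that $\mathrm{sol}_p$ preserves the relation. So the solutions are related, and we apply the claim to $\varphi_0$. ∎

**Proof of Theorem 2.4.** (1) We show that no $\mathcal E$ as above defines the complement of the property defined by $\mathcal U$. By Fact 2.1(2), this gives incomparability.

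We may assume that $\varphi_0$ is a disjunction. Let $Q$ consist of the left-infinite sequences over $C$ in which all but finitely many entries are $\varphi_0$. Identify $(s,c)$ with the sequence $sc$, so that $Q=Q\times C$, and define the edges by the table. The edges out of $sc$ refer to those out of $s$ only when $c$ is a diamond or a box. The definition is therefore a recursion on the length of the longest suffix of such entries.

We obtain a finitely branching LTS with $\mathcal L=T(\mathcal L)$. The constant sequence $r$ satisfies $r=(r,\varphi_0)$. By Lemma 3.1, $\mathcal E$ and $\mathcal U$ agree at $r$, as required.

Two actions $a,b$ suffice for this argument. Number the actions of $\mathcal U$ as $a_1,\dots,a_l$, and read $\langle a_j\rangle$ and $[a_j]$ as $\langle a\rangle^j\langle b\rangle$ and $[a]^j[b]$. Attach to each control point $c$ an $a$-path of new control points $c^1,\dots,c^l$. Replace the $a_j$-edges out of $c$ by $b$-edges out of $c^j$. Lemma 3.1 is unaffected. So is the recursion, if each $c^j$ is counted as a diamond or a box whenever $c$ is.

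(2) We turn outer names into parameters. Let $\tilde F_{>p}$ list the names of priority greater than $p$. For each $F$ of priority $p$, introduce
$$
F'\,\tilde F_{>p}=_p\theta_p(D(F)).
$$
The substitution $\theta_p$ fixes $\tilde F_{>p}$. By downward induction on $q\le p$, it sends each $G$ of priority $q$ to $G'\,\theta_p(\tilde F_{>q})$.

Recursive calls at priority $p$ leave the new parameters unchanged, so the approximants are computed separately for each value $\eta$ of these parameters. By induction on $p$, the name $F'$ denotes $\eta\mapsto\mathrm{sol}_p(\eta)(F)$. Take $\theta_p(\varphi_0)$, for the largest $p$, as the main formula.

The new system has order at most $n+1$, and no name calls a name of higher priority. By Fact 2.1(3), its priorities can be moved into $[0,1]$ or into $[1,2]$. ∎

## 4 From Time-Bounded Machines to Order-$n$ Reachability Systems

This section proves Theorem 2.3. The main implication is from (3) to (2). By bisimulation invariance, the system we construct need only be correct on LTSs in which $Q=R(r)$ for the root $r$ and distinct states are not bisimilar. We fix such a finite LTS. The construction does not depend on it.

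### 4.1 Intuitions for the Order-1 Case

Suppose that a formula evaluated at $r$ can produce all singleton sets, one after another. It can then use sets as $N$-bit numbers, read the edges of the LTS, and simulate a machine.

Every singleton is defined by a modal formula, but evaluating an arbitrary modal formula requires a stack of intermediate sets. At order 2, continuations of type $\star\to\star$ provide this stack. At order 1, two weaker mechanisms remain.

- Recursive functions that return sets have a stack. However, a state $u$ decides whether it belongs to the result by looking only at $R(u)$. Different states may therefore make incompatible choices.
- A loop evaluated at the root sees everything and makes consistent choices. However, it has only a fixed number of set variables.

We combine the two. The states of a strongly connected component see the same part of the LTS, so the first mechanism works inside a component. Across components we use the second, and store different stack frames on disjoint layers of the LTS. The layers are not known in advance and are computed by the same recursion.

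### 4.2 Set Programs

We describe the construction in a small language with expressions
$$
e::=x\mid\emptyset\mid\neg e\mid e\cap e\mid\langle a\rangle e\mid\Diamond e\mid f(\tilde e),
$$
where $\Diamond S=\{u\mid R(u)\cap S\neq\emptyset\}$. A *set program* is a finite family of mutually recursive functions $f(\tilde x)$. Each body is a deterministic flowchart with finitely many variables, where variables other than parameters start at $\emptyset$. The instructions are assignments $x:=e$, tests of whether the current state belongs to $e$, and returns of true or false.

A body is executed *at a state* $u$, and its variables then hold subsets of $R(u)$. To evaluate $f(\tilde S)$, we execute the body of $f$ at every $v\in R(u)$, with the arguments restricted to $R(v)$. The value is the set of those $v$ at which true is returned. All these executions must terminate.

Call a set *closed* if it contains the successors of its elements. Every operation commutes with restriction to a closed set. We may therefore describe values by subsets of $Q$, with the restriction understood. Emptiness and equality on $R(u)$ can be tested using $\Diamond$.

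We translate a program by representing each set with a pair of formulas, for the set and its complement. Each variable $x$ becomes a pair $x^+,x^-$, and:

| $e$ | $e^+$ | $e^-$ |
|---|---|---|
| $\emptyset$ | $\mathtt{false}$ | $\mathtt{true}$ |
| $\neg d$ | $d^-$ | $d^+$ |
| $d_1\cap d_2$ | $d_1^+\land d_2^+$ | $d_1^-\lor d_2^-$ |
| $\langle a\rangle d$ | $\langle a\rangle d^+$ | $[a]d^-$ |
| $\Diamond d$ | $\mathit{EF}\,d^+$ | $\mathit{AG}\,d^-$ |

Each flowchart node $q$ gets two names $V_q^+,V_q^-$, whose parameters $\tilde x$ are all the variable pairs of its body. For $b\in\{+,-\}$, assignments and tests give, respectively,
$$
\begin{aligned}
V_q^b\,\tilde x&=_\mu V_{q'}^b\,([e^+/x^+,e^-/x^-]\tilde x),\\
V_q^b\,\tilde x&=_\mu(e^+\land V_{q'}^b\,\tilde x)\lor(e^-\land V_{q''}^b\,\tilde x),
\end{aligned}
$$
where $q',q''$ are the successor nodes. At a node returning true, $V_q^+$ is constantly $\mathtt{true}$ and $V_q^-$ is constantly $\mathtt{false}$. A node returning false is dual. Finally, $f(\tilde e)^b$ applies $V_q^b$, for the entry node $q$ of $f$, to the translated initial values. These equations form a reachability system of order 1.

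**Lemma 4.1.** *Represent each value $S$ of a variable by $(S,Q\setminus S)$. If the evaluation of $e$ at $r$ terminates with value $S'$, then $(e^+,e^-)$ denotes $(S',Q\setminus S')$.*

*Proof.* First, if all argument pairs are disjoint, then so are $(e^+,e^-)$ and $(V_q^+\tilde x,V_q^-\tilde x)$. This follows by induction on the approximants of the $V_q^b$, with $\mathit{EF}$ and $\mathit{AG}$ already solved, since every clause preserves disjointness.

Second, say that a pair *covers* $S$ at $u$ if its components contain $S\cap R(u)$ and $R(u)\setminus S$ respectively. Suppose that the argument pairs cover the current values at $u$. A simultaneous induction on terminating evaluations and executions shows two things: $(e^+,e^-)$ covers the value of $e$ at $u$, and $u\in V_q^b\tilde x$ if the execution from $q$ returns the answer corresponding to $b$. For a function call, we apply the induction hypothesis at each $v\in R(u)$.

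Since $R(r)=Q$, disjointness and covering give the result. ∎

### 4.3 Listing the States

We define two functions, $\mathit{Next}$ and $\mathit{Up}$, and a loop $\mathit{List}$ that is inlined wherever it is used. Put
$$
Y_0=\emptyset,\qquad Y_{h+1}=\mathit{Up}(Y_h),\qquad L_h=Y_{h+1}\setminus Y_h .
$$
The sets $L_h$ are the *layers*. When executed at $u$, the loop $\mathit{List}(Y_h)$ will output the singleton subsets of $Y_h\cap R(u)$.

For a level $h$, write $Y=Y_h$ and put
$$
S_0=\emptyset,\qquad S_{t+1}=\mathit{Next}(Y,S_t).
$$
The *candidates* of level $h$ are the sets
$$
\langle a\rangle\{y\}\setminus Y\quad(y\in Y),\qquad
\langle a\rangle S_i\setminus Y,\qquad
\neg(S_i\cap S_j)\setminus Y .
$$
A *$k$-candidate* is a candidate that mentions no $S_i$ with $i>k$. The *probes* of level $h$ are the sets $\Diamond\{y\}$ for $y\in Y$, and $\Diamond(K\mathbin{\triangle}S_i)$ for all candidates $K$ and all $i$. Here $\triangle$ is symmetric difference. Write $u\approx_h v$ if $u$ and $v$ belong to the same probes.

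**The function $\mathit{Next}(Y,S)$, at $u$.**

1. If $u\in Y$, return false.
2. Compute $S_0,S_1,\dots$ by recursive calls, up to the first $S_k$ that equals $S$ on $R(u)$.
3. Search for the first $k$-candidate $K$ that differs on $R(u)$ from each of $S_0,\dots,S_k$. The search uses fixed nested loops, in which $\mathit{List}(Y)$ supplies the sets $\{y\}$.
4. Return whether $u\in K$. If there is no such $K$, return false.

No integer variables are needed. A loop over $i\le k$ starts from $\emptyset$ and applies $\mathit{Next}$ until it reaches $S$.

**The function $\mathit{Up}(Y)$, at $u$.** Return true if $u\in Y$. Otherwise, return whether each probe either contains $R(u)\setminus Y$ or is disjoint from it. Thus
$$
Y_{h+1}=Y\cup\{u\mid v\approx_h u\text{ for all }v\in R(u)\setminus Y\}.
$$

The probes can be enumerated, with repetitions, up to their restrictions to a closed set $W$. The sets $S_t\cap W$ form the orbit of a function on a finite set. Advancing $S_t$ and $S_{2t}$ until they agree on $W$, for some $t\ge1$, therefore visits every value of the orbit. States $y\notin W$ can be ignored: on $W$, the probe $\Diamond\{y\}$ is empty, and the candidate for $y$ agrees with $\langle a\rangle S_0\setminus Y$.

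**The loop $\mathit{List}$.** We first describe it with an auxiliary recursive procedure $\mathit{Pick}$, which runs at the same state as its caller. To *cut* $D$ by $B$ means to replace $D$ by $D\cap B$ if this set is nonempty.

```
List(Y_h):   for g = 0, ..., h-1:
               Z := L_g
               while Z is nonempty:
                 D := Pick(g, Z);  output D;  Z := Z \ D

Pick(g, Z):  D := Z
             cut D by every S_t of level g
             cut D by every probe of level g that mentions no y
             for each {y} output by List(Y_g):
               cut D by every probe of level g that mentions y
             return D
```

A level $g$ is represented by the set $Y_g$. A loop over levels iterates $\mathit{Up}$ from $\emptyset$ until it reaches its bound. All emptiness and equality tests inside this code are made after intersecting with the outermost argument $Y_h$.

It remains to remove the recursion, since $\mathit{Pick}$ is not a function of a set program. The active calls of $\mathit{Pick}$ have strictly decreasing levels. While $\mathit{Pick}(g,Z)$ waits for $\mathit{Pick}(g',Z')$, it needs only $g,Z,D$ and the position in its $\mathit{List}$ loop. That position is $(g',Z')$, which belongs to the next frame. There is only one recursive call site, so no return addresses are needed.

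Every frame satisfies $\emptyset\ne D\subseteq Z\subseteq L_g$, and the layers are disjoint. Hence *two* variables store the whole stack: the union of the sets $Z$ and the union of the sets $D$. The top frame lies in the lowest layer that meets the second union, and is found by iterating $\mathit{Up}$. Frames are read by intersection with a layer, pushed by union, and popped by difference. So $\mathit{List}$ is a flowchart with finitely many variables.

### 4.4 Correctness

**Lemma 4.2.** *The following hold for every $h$.*

1. *At every $u$, the loop $\mathit{List}(Y_h)$ terminates and outputs each singleton subset of $Y_h\cap R(u)$ once. The order of the outputs depends only on $Y_h\cap R(u)$.*
2. *$\mathit{Next}(Y_h,S_t)$, for every $t$, and $\mathit{Up}(Y_h)$ terminate at every state.*
3. *$Y_{h+1}$ is closed, and every state outside $Y_h$ reaches $L_h$.*
4. *Any two distinct states of $L_h$ are separated by a probe or a set $S_t$ of level $h$.*

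*Proof.* Assume all four statements for levels $g<h$. Write $Y=Y_h$, which is closed.

(1) Let $W=Y\cap R(u)$. By (3), the sets $Y_g\cap W$ increase strictly until they reach $W$. The loops over levels therefore work as described. They call $\mathit{Up}$ and $\mathit{Next}$ only at levels below $h$, where these terminate.

By an inner induction on $g$, each call $\mathit{Pick}(g,Z)$ returns a singleton subset of $Z$. Indeed, its nested loop lists $Y_g\cap W$. So $D$ is cut by every probe and every $S_t$ of level $g$, up to restriction to $W$. Afterwards $D$ is nonempty and none of these sets splits it. By (4), it is a singleton.

All tests concern subsets of the closed set $W$, and all operations commute with restriction to $W$. The control flow and the outputs therefore depend only on $W$.

(2) An execution of $\mathit{Next}(Y,S_t)$ finds some $k\le t$. Besides using $\mathit{List}(Y)$, it calls only $\mathit{Next}(Y,S_i)$ with $i<k$. It thus terminates at every state, by (1) and induction on $t$. The enumeration of probes in $\mathit{Up}(Y)$ then terminates as well.

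(3) Let $u\in L_h$ and $v\in R(u)\setminus Y$. All states of $R(v)\setminus Y$ are equivalent to $u$, and hence to $v$. So $v\in L_h$, which shows that $Y_{h+1}$ is closed.

Given $u\notin Y$, choose $v\in R(u)\setminus Y$ with $R(v)$ minimal under inclusion. Every $w\in R(v)\setminus Y$ then has $R(w)=R(v)$. All probes have the form $\Diamond B$, so $w\approx_h v$. Hence $v\in L_h$.

(4) Suppose that $u,v\in L_h$ are not separated. Let
$$
B=(R(u)\cup R(v))\setminus Y .
$$
By the definition of $L_h$, all states of $B$ are $\approx_h$-equivalent. This has two consequences.

First, all states of $B$ reach the same subset $Y'$ of $Y$. By (1), they search the $k$-candidates in the same order.

Second, a candidate differs from $S_i$ on $R(w)$ for one $w\in B$ if and only if it does so for every $w\in B$. Candidates and the sets $S_i$ are disjoint from $Y$, so this holds exactly when the two sets differ on $B$.

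Suppose that $S_0,\dots,S_t$ are pairwise distinct on $R(w)$ for every $w\in B$, as is the case for $t=0$. In the call $\mathit{Next}(Y,S_t)$, every $w\in B$ finds $k=t$. By the two consequences, either all these states select the same candidate $K$, or none finds a candidate. In the first case, $S_{t+1}$ agrees with $K$ on $B$, so the supposition holds for $t+1$. Since $B$ is finite, the second case occurs for some $t$.

For this $t$, the family $\mathcal B=\{S_i\cap B\mid i\le t\}$ contains $\emptyset$ and the sets $\langle a\rangle\{y\}\cap B$ for $y\in Y'$. It is closed under complemented intersection within $B$, and hence under all Boolean operations. Successors of states in $B$ lie in $B\cup Y'$, so it is also closed under $S\mapsto\langle a\rangle S\cap B$. Moreover, for every $S\subseteq Q$,
$$
\langle a\rangle S\cap B=\Bigl(\langle a\rangle(S\cap B)\cup\bigcup_{y\in S\cap Y'}\langle a\rangle\{y\}\Bigr)\cap B .
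$$
By structural induction, $[\![\psi]\!]\cap B\in\mathcal B$ for every basic modal formula $\psi$. Thus $u$ and $v$ satisfy the same modal formulas. By Fact 2.1(4) they are bisimilar, and so $u=v$. ∎

By part (3), $Y_h=Q$ for some $h$. We obtain the enumeration that we need.

**Corollary 4.3.** *At the root, $\mathit{List}(\neg\emptyset)$ outputs every singleton subset of $Q$ exactly once, in a fixed order.*

### 4.5 Translation for the General Case

The remaining step uses standard higher-order counters [13, 3]. All formulas introduced below are evaluated at $r$ only.

A *block* is a piece of flowchart with finitely many exits and no return instructions. Given a formula for each exit, translate the block as in Section 4.2. Use one $\mu$-equation per node, pass the other free variables of the exit formulas as extra parameters, and put the given formulas at the exits.

Suppose that the block terminates at $r$. By Lemma 4.1 and unfolding, its translation holds at $r$ exactly when the formula at the chosen exit does, with the final values of the variables. The new names have order at most $n$ if all their parameters have order less than $n$.

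Fix a constant $c$, and let $m_k=\exp_{k+1}(cN)$. For $k<n$, a *$k$-counter* is a tuple of values of order $k$ that represents a number below $m_k$. For each $k$ we define a counter $\mathit{max}$ representing $m_k-1$, and a construct
$$
\mathbf{case}\ x\ \mathbf{of}\ 0\Rightarrow\varphi\mid y+1\Rightarrow\psi .
$$

A 0-counter consists of $c$ sets, each paired with its complement. It is read as a $cN$-bit number, using the order of Corollary 4.3. In $\mathit{max}$, all $c$ sets are $Q$. The case construct is a block that tests for zero and otherwise decrements by scanning the bits.

A $(k+1)$-counter is a pair $f=(f_0,f_1)$ of predicates on $k$-counters. It represents $z$ if, whenever $x$ represents $j$, we have $r\in f_b\,x$ exactly when bit $j$ of $z$ is $b$. Its maximum is $(\lambda x.\mathtt{false},\lambda x.\mathtt{true})$. Define
$$
\begin{aligned}
\mathit{None}\,f\,x&=_\mu\mathbf{case}\ x\ \mathbf{of}\ 0\Rightarrow\mathtt{true}\mid y+1\Rightarrow f_0\,y\land\mathit{None}\,f\,y,\\
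\mathit{Some}\,f\,x&=_\mu\mathbf{case}\ x\ \mathbf{of}\ 0\Rightarrow\mathtt{false}\mid y+1\Rightarrow f_1\,y\lor\mathit{Some}\,f\,y,\\
\mathit{Dec}_b\,f\,x&=_\mu(\mathit{None}\,f\,x\land f_{1-b}\,x)\lor(\mathit{Some}\,f\,x\land f_b\,x).
\end{aligned}
$$
By induction on the number represented by $x$, the first two predicates say that no bit, respectively some bit, below position $x$ is 1. Hence $(\mathit{Dec}_0f,\mathit{Dec}_1f)$ represents $z-1$ when $z>0$. The case construct on $f$ is
$$
\begin{aligned}
&(\mathit{None}\,f\,\mathit{max}\land f_0\,\mathit{max}\land\varphi)\\
&\quad\lor\bigl((\mathit{Some}\,f\,\mathit{max}\lor f_1\,\mathit{max})\land[(\mathit{Dec}_0f,\mathit{Dec}_1f)/y]\psi\bigr).
\end{aligned}
$$
All these names have order at most $n$. Swapping the components of each pair sends $z$ to $m_k-1-z$. This also provides zero, and increment with an overflow test.

**Proof of Theorem 2.3.** Clearly (2) implies (1).

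For (1) to (3), invariance is Fact 2.1(1). After normalization, all bound variables have order less than $n$. By induction on types, a type of order $k$ has at most $\exp_{k+1}(O(N))$ values. So the table of a name, and the height of its lattice, are bounded by $\exp_n(O(N))$. For a fixed system, nested fixpoint iteration takes time polynomial in this bound. As $n\ge1$, that is again $\exp_n(O(N))$.

For (3) to (2), take a deterministic one-tape machine for $P$. Choose $c$ so that the machine halts in fewer than $m_{n-1}$ steps and its input is shorter than $m_0$. We may assume that, on acceptance, it leaves a fixed symbol $\mathsf{acc}$ in cell 0 forever, and that this symbol never appears otherwise.

The input consists of the adjacency matrices and the index of $r$, in the order of Corollary 4.3. A block can compute the input symbol at a position given by a 0-counter. It uses nested copies of $\mathit{List}$, tests of the form $\{u\}\subseteq\langle a\rangle\{v\}$, and tests of whether the current state belongs to $\{u\}$. By counting an $(n-1)$-counter $p$ down while counting a 0-counter up, we obtain predicates $\mathit{Init}_\gamma\,p$ describing the initial configuration. Overflow yields the blank symbol.

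Let $\delta$ be the local rule of the computation table, whose symbols include the head position and control state. For $(n-1)$-counters $t$ and $p$, put
$$
\begin{aligned}
\mathit{Cell}_\gamma\,t\,p=_\mu\ &\mathbf{case}\ t\ \mathbf{of}\ 0\Rightarrow\mathit{Init}_\gamma\,p\\
&\mid t'+1\Rightarrow\bigvee_{\delta(\alpha,\beta,\beta')=\gamma}
\mathit{Cell}_\alpha\,t'\,(p-1)\land\mathit{Cell}_\beta\,t'\,p\land\mathit{Cell}_{\beta'}\,t'\,(p+1).
\end{aligned}
$$
Here $p\pm1$ is computed by the case construct, and positions out of range hold a fixed border symbol. By induction on the number represented by $t$, these predicates describe the computation table at $r$. The main formula $\mathit{Cell}_{\mathsf{acc}}\,\mathit{max}\,0$ therefore defines $P$. The system has order at most $n$, and its only greatest fixpoint is $\mathit{AG}$. ∎

## 5 Applications

Theorem 2.3 says exactly when the order of a formula can be lowered on finite systems. For $n\ge1$, a formula has an order-$n$ equivalent if and only if the property it defines is decidable in time $\exp_n(O(N))$.

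Higher-order logic defines exactly the elementary-time properties of finite structures [12]. Taking the union over $n$ gives the following.

**Corollary 5.1.** *On finite LTSs, HFL defines exactly the bisimulation-invariant properties that are decidable in elementary time, or equivalently, definable in higher-order logic.*

Let $\mathrm{HFL}_n$ and $\mathrm{PHFL}_n$ be the classes of properties of finite pointed LTSs definable at order $n$ in HFL and in polyadic HFL. The class $\mathrm{PHFL}_n$ consists of the bisimulation-invariant properties decidable in time $\exp_n(N^{O(1)})$ [19, 17, 7].

**Corollary 5.2.** *If $|A|\ge2$, then*
$$
\mathrm{PHFL}_0\subsetneq\mathrm{HFL}_1\subsetneq\mathrm{PHFL}_1\subsetneq\mathrm{HFL}_2\subsetneq\cdots .
$$

*Proof.* The inclusions follow by comparing the time bounds. For strictness, take a separating word language from the time hierarchy theorem. Then use the property of being bisimilar to a path that spells a word of that language. ∎

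**Corollary 5.3.** *On finite LTSs, every system of order $n\ge1$ is equivalent to one of order at most $n$ with priorities in $[0,1]$, and to one with priorities in $[1,2]$. Neither least nor greatest fixpoints alone suffice.*

*Proof.* The equation for $\mathit{AG}$ mentions no other name, so it can be given priority 0 or 2.

Suppose that a system with only least fixpoints holds at a single state with an $a$-loop. Then some finite approximant holds there. This approximant normalizes to a modal formula that implies the system. The modal formula also holds at the start of a sufficiently long finite $a$-path. So the system does not express the existence of an infinite $a$-path. The case of greatest fixpoints is dual. ∎

The assumption $n\ge1$ is necessary. At order 0, the hierarchy is strict on finite systems too, by [4] and the finite model property of the $\mu$-calculus.

## 6 Related Work

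Otto [19] showed that the polyadic $\mu$-calculus captures bisimulation-invariant polynomial time, by defining an order on bisimulation classes. Lange and Lozes [17] extended this to exponential time using order-1 polyadic HFL. Bruse, Kronenberger and Lange treated all orders, for time [7] and for space [8]. We follow the same plan of ordering the quotient and then simulating a machine. The new part is the enumeration in Sections 4.3 and 4.4, which needs no relations on states.

Axelsson, Lange and Somla [3] determined the complexity of HFL model checking and separated the orders. The upper bound in Theorem 2.3 is essentially theirs. Their hardness results use reductions that build suitable LTSs, and so do not show that a given property is definable. Our counters follow their work and that of Jones [13]. Engelfriet [10] obtained related characterizations for iterated pushdown automata on words. Carrying a set together with its complement is also the idea of Lozes's negation elimination [18].

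Bradfield [4] proved strictness of alternation for the $\mu$-calculus. The self-referential LTS in Section 3 is a version of Arnold's diagonal argument [1], which Lange [16] adapted to fixpoint logic with chop. Bruse [6, Corollary 6.2.12] proved strictness at order 1. An earlier paper [5] announced strictness without a bound on the order, but see the caveat in [6, p. 147], pointed out in [20]. Our addition is the interpreter of Lemma 3.1, which preserves both order and priorities.

Theorem 2.4(2) is an elementary use of parameter abstraction, and we claim no novelty for it. It shows that the bound on the order is necessary for strictness. Bruse, Lange and Lozes [9] removed alternation at low orders on finite systems by raising the order. Corollary 5.3 preserves the order.

The translations of Asada et al. [2] concern a particular fragment, but they are direct and handle unbounded integers. Ours applies to every formula within the time bound, but it requires finite systems and passes through a Turing machine.

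## 7 Conclusion

We have characterized the expressive power of HFL on finite systems at every positive order. We have also determined the role of fixpoint alternation at each such order: its hierarchy is strict in general and collapses to two priorities on finite systems. The formulas produced by the collapse are not intended for practical model checking. It remains open whether a more direct translation exists, and whether the tail-recursive fragments of HFL capture the corresponding space classes without polyadicity.

## References

1. A. Arnold. The μ-calculus alternation-depth hierarchy is strict on binary trees. *RAIRO Theor. Inform. Appl.* 33, 1999.
2. K. Asada, H. Katsura, N. Kobayashi. On higher-order reachability games vs may reachability. arXiv:2203.08416, 2022.
3. R. Axelsson, M. Lange, R. Somla. The complexity of model checking higher-order fixpoint logic. *Log. Methods Comput. Sci.* 3(2:7), 2007.
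4. J. C. Bradfield. The modal mu-calculus alternation hierarchy is strict. *Theor. Comput. Sci.* 195, 1998.
5. F. Bruse. Alternation is strict for higher-order modal fixpoint logic. *GandALF*, 2016.
6. F. Bruse. *Extremal Fixpoints for Higher-Order Modal Logic.* PhD thesis, Universität Kassel, 2018.
7. F. Bruse, D. Kronenberger, M. Lange. Capturing bisimulation-invariant exponential-time complexity classes. *GandALF*, 2022.
8. F. Bruse, D. Kronenberger, M. Lange. Capturing bisimulation-invariant exponential-space complexity classes. arXiv:2610.15475, 2026.
9. F. Bruse, M. Lange, É. Lozes. Collapses of fixpoint alternation hierarchies in low type-levels of higher-order fixpoint logic. *Workshop on Programming and Reasoning on Infinite Structures*, 2018.
10. J. Engelfriet. Iterated stack automata and complexity classes. *Inf. Comput.* 95, 1991.
11. M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *J. ACM* 32, 1985.
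12. R. Hull, J. Su. On the expressive power of database queries with intermediate types. *J. Comput. Syst. Sci.* 43, 1991.
13. N. D. Jones. The expressive power of higher-order types or, life without CONS. *J. Funct. Program.* 11, 2001.
14. N. Kobayashi, É. Lozes, F. Bruse. On the relationship between higher-order recursion schemes and higher-order fixpoint logic. *POPL*, 2017.
15. N. Kobayashi, T. Tsukada, K. Watanabe. Higher-order program verification via HFL model checking. *ESOP*, 2018.
16. M. Lange. The alternation hierarchy in fixpoint logic with chop is strict too. *Inf. Comput.* 204, 2006.
17. M. Lange, É. Lozes. Capturing bisimulation-invariant complexity classes with higher-order modal fixpoint logic. *IFIP TCS*, 2014.
18. É. Lozes. A type-directed negation elimination. *FICS*, 2015.
19. M. Otto. Bisimulation-invariant PTIME and higher-dimensional μ-calculus. *Theor. Comput. Sci.* 224, 1999.
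20. R. Tay, H. Beohar, C. Grellois. A coalgebraic higher-order modal fixed-point logic. arXiv:2607.19160, 2026.
21. M. Viswanathan, R. Viswanathan. A higher order modal fixed point logic. *CONCUR*, 2004.
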